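\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\V}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\VCAT}{\mathbf{VCAT}}
\newcommand{\Surj}{\mathbf{Surj}}
\newcommand{\Cof}{\mathbf{Cof}}
\newcommand{\Fib}{\mathbf{Fib}}
\newcommand{\bM}{\mathbf M}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Ho}{Ho}

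\title{A canonical Quillen model structure\\ on the category of enriched categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the Dwyer--Kan model structure on small categories enriched in any
right proper or accessible monoidal model category for which the fixed-object
model structures exist. We show that its fibrant objects are the locally fibrant
categories, which answers a question of Muro.

\medskip
\noindent{\bf R\'esum\'e.}
La structure de mod\`eles de Dwyer--Kan existe sur les petites cat\'egories
enrichies d\`es que la base est propre \`a droite ou accessible et que les
structures \`a objets fix\'es existent. Ses objets fibrants sont les cat\'egories
localement fibrantes, ce qui r\'epond \`a une question de Muro.
\end{abstract}

\section*{Abridged version}

Let $\V$ be a monoidal model category and $\VCAT$ the category of small
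$\V$-categories. When $\V$ is the category of complexes over a commutative ring,
Tabuada \cite{Tab} proved that the quasi-equivalences are the weak equivalences of
a model structure. For a general $\V$, there are two ways to ask for an analogue.
In both, the trivial fibrations are the local trivial fibrations which are
surjective on objects. The \emph{Dwyer--Kan} structure also prescribes the weak
equivalences, namely the analogues of quasi-equivalences. The \emph{canonical}
structure prescribes instead the fibrant objects, namely the categories whose
morphism objects are fibrant.

Call $\V$ \emph{admissible} if, for every set $S$, the $\V$-categories with object
set $S$ carry the model structure transferred from $\V$. A \emph{naive fibration}
is a local fibration which induces an isofibration of homotopy categories.

\begin{theorem*}
For an admissible $\V$, the Dwyer--Kan structure exists if and only if the
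canonical one does, and then they are equal. They exist whenever $\V$ is right
proper or accessible. The fibrations with fibrant target are the naive ones, and
if $\V$ is right proper this holds for every target.
\end{theorem*}

The tensor product need not be symmetric, the unit need not be cofibrant, and $\V$
need not be cofibrantly generated. Theorem~\ref{main} also gives a necessary and
sufficient condition for existence. It contains the existence theorems of
Berger--Moerdijk \cite{BM} and Muro \cite{Mu}. For dg categories it yields, besides
Tabuada's structure, one whose weak equivalences are chain homotopy equivalences
on morphism complexes. The main step is a lifting property of the endomorphism
monoid of an explicit category with two objects (Lemma~\ref{key}).

\section{Preliminaries}

Let $\V$ be a complete and cocomplete model category with a biclosed monoidal
structure $(\otimes,\one)$, not necessarily symmetric. We assume the
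pushout-product axiom and the unit axiom \cite[4.2.6]{Hov}. Thus we fix a weak
equivalence $q:Q\to\one$ with $Q$ cofibrant, and $q\otimes X$ and $X\otimes q$ are
weak equivalences for cofibrant $X$. The right adjoint of $K\otimes-$ is written
$[K,-]$. One calls $\V$ \emph{accessible} if it is locally presentable and its two
factorizations can be given by accessible functors. Combinatorial model categories
are accessible.

The category $\VCAT$ is complete and cocomplete \cite{BCSW}, and the functor $\Ob$
preserves limits and colimits. Its morphisms are simply called functors. Monoids,
such as $\one$, are regarded as $\V$-categories with one object. We write
$\VCAT_S$ for the subcategory of $\V$-categories with object set $S$ and functors
which are the identity on $S$. A map $r:S\to\Ob\cA$ defines $r^*\cA\in\VCAT_S$,
with $(r^*\cA)(s,s')=\cA(rs,rs')$. For $S=\{0,1\}$, $r0=x$ and $r1=y$, we write
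$\cA|_{x,y}$. The word \emph{local} refers to all morphism objects.

The localization $\V\to\Ho\V$ is lax monoidal. So $\cA\in\VCAT$ gives a category
$h\cA$ enriched in $\Ho\V$, and an ordinary category $\pi_0\cA$, where
$\pi_0=\Ho\V(\one,-)$. A map $z:Q^{\otimes n}\to\cA(x,y)$, $n\geq1$, has a class
$[z]=z\,(q^{\otimes n})^{-1}$ in $\pi_0\cA(x,y)$. All classes arise in this way if
$\cA(x,y)$ is fibrant. For any maps $z:K\to\cA(x,y)$ and $z':K'\to\cA(w,x)$, we
write $z\cdot z':K\otimes K'\to\cA(w,y)$ for their product under composition. We
have $[z\cdot z']=[z][z']$ when these classes are defined.

We use four classes of functors.
\begin{itemize}
\item $W$ consists of the \emph{Dwyer--Kan equivalences}, the local weak
equivalences $F$ such that $\pi_0F$ is essentially surjective.
\item $\Surj\subseteq W$ consists of the local trivial fibrations which are
surjective on objects.
\item $\Cof$ consists of the functors with the left lifting property against
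$\Surj$.
\item $\Fib$ consists of the functors with the right lifting property against
$\Cof\cap W$.
\end{itemize}
All four are closed under retracts. A functor $F$ lies in $W$ if and only if $hF$
is an equivalence of $\Ho\V$-categories. Hence $W$ satisfies two-out-of-three and
two-out-of-six: if $GF$ and $HG$ lie in $W$, so do $F$, $G$ and $H$. A local
fibration $F:\cA\to\cB$ is a \emph{naive fibration} if each isomorphism $Fa\to b$
of $\pi_0\cB$ lifts to an isomorphism of $\pi_0\cA$ with source $a$. Naive
fibrations include $\Surj$ and are closed under composition and retracts.

For $K\in\V$, let $\mathbf 2_K$ have objects $0,1$, with $\mathbf 2_K(0,1)=K$,
$\mathbf 2_K(1,0)=\emptyset$ and both endomorphism monoids equal to $\one$. If
$K\to L$ is a trivial cofibration, then $\mathbf 2_K\to\mathbf 2_L$ lies in
$\Cof\cap W$. So every member of $\Fib$ is a local fibration.

A model structure on $\VCAT$ with trivial fibrations $\Surj$ is the
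\emph{Dwyer--Kan structure} if its weak equivalences are $W$; its cofibrations and
fibrations are then $\Cof$ and $\Fib$. It is \emph{canonical} if its fibrant
objects are the locally fibrant categories.

We call $\V$ \emph{admissible} if each $\VCAT_S$ has a model structure whose weak
equivalences and fibrations are the local ones. In that case, the trivial
cofibrations of the categories $\VCAT_S$ are called \emph{anodyne}, and two facts
hold.
\begin{itemize}
\item[(F1)] Every functor is an anodyne functor followed by a local fibration.
Anodyne functors lift against all local fibrations, and so lie in $\Cof\cap W$.
\item[(F2)] Every functor is a member of $\Cof$ followed by a member of $\Surj$. A
functor $\cA\to\cB$ lies in $\Cof$ if and only if it is injective on objects and
$\cA_+\to\cB$ is a cofibration of $\VCAT_{\Ob\cB}$. Here $\cA_+$ is the coproduct
of $\cA$ with one copy of $\one$ for each remaining object of $\cB$.
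\end{itemize}
Indeed, applying $r^*$ moves a factorization problem, or a lifting problem for a
morphism of $\VCAT_S$, into a category with fixed objects. This gives (F1). It
also gives the factorization and the ``if'' part of (F2), since adjoining copies
of $\one$ lifts against functors surjective on objects. For the ``only if'' part,
injectivity follows by lifting against the functor to the terminal category from
the category on $\Ob\cA\sqcup\{*\}$ with terminal morphism objects. The second
condition follows because the trivial fibrations of $\VCAT_S$ lie in $\Surj$.

We use the following standard facts \cite{Hir,Hov}, often in the model category of
objects lying under one given object and over another.
\begin{itemize}
\item[(M1)] For $X$ cofibrant and $Y$ fibrant, the morphisms $X\to Y$ of the
homotopy category are the homotopy classes of maps, computed on any cylinder of
$X$. In particular, the existence of a map $X\to Y$ depends only on the weak
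equivalence classes of $X$ and $Y$.
\item[(M2)] Let $K\to L$ be a cofibration between cofibrant objects and let $Y$ be
fibrant. If one of two homotopic maps $K\to Y$ extends to $L$, so does the other.
\item[(M3)] The pullback of a weak equivalence between fibrant objects along a
fibration is a weak equivalence. A termwise weak equivalence between diagrams
$X\to Y\twoheadleftarrow Z$ of fibrant objects, whose second arrows are
fibrations, induces a weak equivalence of pullbacks.
\end{itemize}
Cylinders are always understood to have $X\sqcup X\to\mathrm{Cyl}\,X$ a
cofibration.

Finally, suppose that $\V$ is accessible. Then $\VCAT_S$ is locally presentable,
and the forgetful functor to $\V^{S\times S}$ is a right adjoint preserving
filtered colimits. By \cite[Corollary 2.7]{GKR}, an accessible model structure
transfers along a right adjoint between locally presentable categories if and only
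if the acyclicity condition holds. In our situation this reads:
\begin{itemize}
\item[(A)] An accessible $\V$ is admissible if and only if, for each $S$, every
morphism of $\VCAT_S$ which lifts against the local fibrations of $\VCAT_S$ is a
local weak equivalence.
\end{itemize}

\section{Main theorem}

Let $\V$ be admissible. Let $\cB\in\VCAT_{\{0,1\}}$ and let $\mu:M\to\cB(0,0)$ be
a morphism of monoids. Denote by $\bM(\mu)$ the model category of objects of
$\VCAT_{\{0,1\}}$ under $M\sqcup\one$ and over $\cB$. An \emph{interval over
$\mu$} is an object $\cJ$ of $\bM(\mu)$ such that $M\to\cJ$ lies in $W$. Consider
the following condition of size.
\begin{itemize}
\item[(S)] Whenever $\mu$ is a fibration in $\V$, the intervals over $\mu$ fall
into a set, rather than a proper class, of isomorphism classes in $\Ho\bM(\mu)$.
\end{itemize}

\begin{theorem}\label{main}
Let $\V$ be an admissible monoidal model category.
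\begin{enumerate}
\item[(a)] The following are equivalent:
\begin{enumerate}
\item[(i)] the Dwyer--Kan model structure on $\VCAT$ exists;
\item[(ii)] the canonical model structure on $\VCAT$ exists;
\item[(iii)] condition {\rm(S)} holds.
\end{enumerate}
In this case the two structures coincide, and a functor with locally fibrant
target is a fibration if and only if it is a naive fibration.
\item[(b)] These conditions hold if $\V$ is right proper. Then $\VCAT$ is right
proper, and its fibrations are exactly the naive fibrations.
\item[(c)] These conditions hold if $\V$ is accessible. If $\V$ is combinatorial,
so is $\VCAT$.
\end{enumerate}
Conversely, an accessible monoidal model category for which the Dwyer--Kan
structure exists is admissible.
\end{theorem}

\begin{corollary}\label{muro}
Let $\V$ be a combinatorial symmetric monoidal model category satisfying the
monoid axiom. Then the Dwyer--Kan model structure on $\VCAT$ is canonical, and its
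fibrations between fibrant objects are the naive ones.
\end{corollary}

\begin{corollary}\label{dg}
Small dg categories over a commutative ring $k$ carry a right proper model
structure with the following classes. A dg functor $F$ is a weak equivalence if it
is a chain homotopy equivalence on morphism complexes and $\mathrm H^0F$ is
essentially surjective. It is a fibration if it is degreewise split surjective on
morphism complexes and $\mathrm H^0F$ is an isofibration.
\end{corollary}

\begin{remark}
The dg and simplicial cases are due to Tabuada \cite{Tab} and Bergner \cite{Ber}.
Lurie \cite[A.3.2]{Lur} treated combinatorial bases in which all objects are
cofibrant and weak equivalences are stable under filtered colimits; see also
\cite{Law}. Stanculescu \cite{Sta} treated a class of simplicial bases with
cofibrant unit. The closest results are the following two, both for symmetric
$\V$.

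Berger and Moerdijk \cite[Theorem 1.10]{BM} construct the canonical structure, and
identify it with the Dwyer--Kan structure, when $\V$ is right proper, has a
cofibrant unit and a generating set of intervals, and is \emph{adequate}. Adequacy
includes cofibrant generation, a compactness condition and admissibility. Part (b)
retains only right properness and admissibility. They ask for which adequate $\V$
the canonical structure exists. By (a), the only possible obstruction is the size
condition (S). We do not know whether (S) can fail.

Muro \cite[Theorem 1.1]{Mu} constructs the Dwyer--Kan structure under the
hypotheses of Corollary~\ref{muro}, which imply admissibility \cite[\S3]{Mu}. He
leaves open whether it is canonical \cite[\S1]{Mu}. Recently Strong \cite{Str}
raised the existence problem for non-symmetric $\V$, and suggested that fibrations
between fibrant objects should be the naive ones under the hypotheses of
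\cite{BM}. Theorem~\ref{main} answers these questions. The base in
Corollary~\ref{dg} is not cofibrantly generated for $k=\mathbb Z$
\cite[\S5.4]{CH}, so none of the theorems above applies to it.

Lemma~\ref{key} replaces the cofibrancy theorems for categories with two objects
on which \cite{BM} and \cite{Mu} rest. Its proof keeps a left and a right homotopy
inverse separate, an idea used in \cite{Law}. Our category $\cK$ plays the role of
the dg category of \cite[3.7.1]{Dri} in \cite{Tab}. The strategy of working first
with fibrant objects also appears in \cite{Sta,GMSV}.
\end{remark}

In all the lemmas below, $\V$ is admissible.

\begin{lemma}\label{inv}
{\rm(1)} Let $\cE$ be locally fibrant, $N=Q^{\otimes n}$ with $n\ge1$, and
$z:N\to\cE(x,y)$. Then $[z]$ is invertible if and only if, for every object $w$,
the map $z_*:\cE(w,x)\to[N,\cE(w,y)]$ adjoint to $z\cdot\mathrm{id}$ is a weak
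equivalence.

{\rm(2)} The pullback of a naive fibration $\cA\to\cB$ along a functor $\cD\to\cB$
between locally fibrant categories is a naive fibration.
\end{lemma}

\begin{proof}
(1) By the unit axiom, the derived functor of $N\otimes-$ is isomorphic to the
identity, so $N\otimes-$ is a Quillen equivalence. Let $X\to\cE(w,x)$ be a
cofibrant replacement. Then $z_*$ is a weak equivalence if and only if
$N\otimes X\to\cE(w,y)$ is one. The latter map represents composition with $[z]$
in $h\cE$, which is invertible if $[z]$ is. For the converse, apply $\pi_0$ and
the Yoneda lemma.

(2) The projection $\cE=\cD\times_\cB\cA\to\cD$ is a local fibration. Let $(d,a)$
be an object of $\cE$ and let $z:Q\to\cD(d,d')$ represent an isomorphism. Its
image in $\pi_0\cB$ lifts to an isomorphism, represented by some
$z':Q\to\cA(a,a')$. By lifting a homotopy, we may assume that $z$ and $z'$ have
the same image in $\cB$. By (1), composition with $z$, with $z'$ and with their
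common image gives weak equivalences. The functor $[Q,-]$ preserves pullbacks and
fibrations, so the maps $(z,z')_*$ are weak equivalences by (M3). By (1) again,
$[(z,z')]$ is an isomorphism lifting $[z]$.
\end{proof}

The next lemma is known for ordinary categories \cite{FL} and for symmetric $\V$
\cite{Sta}. We include a proof which does not use symmetry.

\begin{lemma}\label{push}
Let $\cD_0\subseteq\cD$ be a full subcategory and $G:\cD_0\to\cC$ a functor. Then
$\cC\to\cC'=\cC\sqcup_{\cD_0}\cD$ induces isomorphisms on morphism objects.
\end{lemma}

\begin{proof}
A module over $\cX$ is a family of objects $U(x)$ with an associative and unital
action $\cX(x,y)\otimes U(x)\to U(y)$. Enrich $\V$ over itself by the right
adjoints of the functors $-\otimes K$. Then modules are functors $\cX\to\V$, and
morphisms of modules are functors from $\cX$ to the $\V$-category of arrows of
$\V$. Therefore
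$\mathrm{Mod}\,\cC'=\mathrm{Mod}\,\cC\times_{\mathrm{Mod}\,\cD_0}\mathrm{Mod}\,\cD$.

Fix an object $c$ of $\cC$ and put $U=\cC(c,-)$. Let
$U'(y)=\int^{x\in\cD_0}\cD(x,y)\otimes U(Gx)$ be the left Kan extension of $UG$ to
$\cD$. As $\cD_0$ is full, we may take $U'$ to restrict to $UG$ on $\cD_0$, so
that $(U,U')$ is a $\cC'$-module. By the universal property of $U'$, morphisms
from $(U,U')$ to a $\cC'$-module $Y$ correspond to morphisms $U\to Y|_\cC$, that
is, to maps $\one\to Y(c)$. Thus the identity of $c$ induces an isomorphism
$\cC'(c,-)\to(U,U')$. Restricting it to $\cC$ gives the claim.
\end{proof}

We now construct $\cK$. Put $P=Q\otimes Q$ and choose a cylinder
$P\sqcup P\to H\to P$. Let $C=\one\sqcup_PH$ be obtained by pushing out the first
end along $q\otimes q$. It comes with maps $u:\one\to C$ and $v:P\to C$, the
latter given by the second end. The map $u$ is a trivial cofibration, and
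$j=(u,v):\one\sqcup P\to C$ is a cofibration. If $R$ is a monoid which is fibrant
in $\V$, with unit $\eta$, and $z:P\to R$ is a map, then by (M1)
\begin{equation}\label{unit}
[z]=1\iff\text{there is }t:C\to R\text{ with }tu=\eta\text{ and }tv=z .
\end{equation}
Let $T$ be the colimit of the objects $C^{\otimes n}$, $n\geq0$, along all the
maps $C^{\otimes(n-1)}\to C^{\otimes n}$ which insert $u$ in one position.
Concatenation makes $T$ the free monoid on the pointed object $(C,u)$. Define
$\cK\in\VCAT_{\{0,1\}}$ by
\[
\cK(1,1)=T,\qquad\cK(0,1)=T\otimes Q,\qquad\cK(1,0)=Q\otimes T,\qquad
\cK(0,0)=\one\sqcup(Q\otimes T\otimes Q).
\]
The summand $\one$ is the identity of $0$. To compose, one concatenates, sends two
adjacent factors $Q$ to $T$ by $P\xrightarrow{v}C\to T$, and multiplies in $T$.
This is associative because $T$ is. The unit of $T$ gives maps $f:Q\to\cK(0,1)$
and $g:Q\to\cK(1,0)$, and the homotopy $H\to C\to T$ shows that $[f][g]=1$.

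Suppose given, in a category $\cE$, maps $f':Q\to\cE(x,y)$, $g':Q\to\cE(y,x)$ and
$t:C\to\cE(y,y)$ with $tu=\eta$ and $tv=f'\cdot g'$. Let $\bar t:T\to\cE(y,y)$ be
the induced morphism of monoids. Then $\bar t$, $\bar t\cdot f'$, $g'\cdot\bar t$
and $g'\cdot\bar t\cdot f'$ define a functor $\cK\to\cE$ which sends $f$ to $f'$
and $g$ to $g'$.

\begin{lemma}\label{key}
Let $\rho:M\to R$ be a morphism of monoids which is a fibration between fibrant
objects of $\V$. Every morphism of monoids $\beta:\cK(0,0)\to R$ sending $[g][f]$
to $1$ lifts to a morphism of monoids $\cK(0,0)\to M$ sending $[g][f]$ to $1$.
\end{lemma}

\begin{proof}
Put $L_n=Q\otimes C^{\otimes n}\otimes Q$, so that $L_0=P$. For $1\le i\le n$,
placing $u$ or $v$ in the $i$-th factor $C$ gives maps
\[
d_i:L_{n-1}\to L_n,\qquad m_i:L_{i-1}\otimes L_{n-i}\to L_n .
\]
By construction, a morphism of monoids out of $\cK(0,0)$ is a family of maps $b_n$
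defined on the $L_n$ and satisfying
\begin{equation}\label{b}
b_nd_i=b_{n-1},\qquad b_nm_i=b_{i-1}\cdot b_{n-i}\qquad(1\le i\le n).
\end{equation}
It sends $[g][f]$ to $[b_0]$. Let $(\beta_n)$ be the family corresponding to
$\beta$. We construct \emph{two} lifts $a_n,b_n:L_n\to M$ of each $\beta_n$, such
that \eqref{b} holds, $[a_0]=1$, and
\begin{equation}\label{a}
a_nd_i=a_{n-1},\qquad a_nm_i=a_{i-1}\cdot b_{n-i}\qquad(1\le i\le n).
\end{equation}
This will suffice. Indeed, $Q\otimes H\otimes Q\to L_1\xrightarrow{a_1}M$ is then
a homotopy from $a_0(Q\otimes q\otimes q\otimes Q)$ to $a_0\cdot b_0$. Hence
$[a_0]=[a_0][b_0]$, and $[b_0]=1$.

\emph{Boundaries.} Write $\square$ for the pushout-product and $e$ for the
cofibration $\emptyset\to Q$. Consider
\[
e\,\square\,j^{\square n}\,\square\,e:\ \partial_n\to L_n,\qquad\qquad
e\,\square\,u\,\square\,j^{\square n}\,\square\,e:\ \Lambda_{n+1}\to L_{n+1}.
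\]
The first map is a cofibration, with $\partial_0=\emptyset$. The second is a
trivial cofibration. A map out of $\partial_n$ is a family of maps on the faces
$d_i$, $m_i$ which agree whenever two different factors $C$ are each replaced by
$\one$ or $P$. The same description holds for $\Lambda_{n+1}$, with the face $m_1$
omitted. Adding this face gives
\begin{equation}\label{face}
\partial_{n+1}=\Lambda_{n+1}\sqcup_{P\otimes\partial_n}P\otimes L_n .
\end{equation}
If \eqref{b} and \eqref{a} hold in lower degrees, the values which they prescribe
on faces do agree in this sense. Indeed, on a double face both prescriptions
delete the factors $\one$, cut the word at the factors $P$, and multiply the
values on the resulting blocks. In \eqref{b} one uses $b$ on every block. In
\eqref{a} one uses $a$ on the first block and $b$ on the others.

\emph{Start of the induction.} As $[\beta_0]=1$, \eqref{unit} gives $t:C\to R$
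with $tu=\eta$ and $tv=\beta_0$. Since $u$ is a trivial cofibration, $t$ lifts to
$t':C\to M$ with $t'u=\eta$. Put $a_0=t'v$. Then $\rho a_0=\beta_0$ and $[a_0]=1$.

By Lemma~\ref{inv}, the maps $(a_0)_*:M\to[P,M]$ and $(\beta_0)_*:R\to[P,R]$ are
weak equivalences between fibrant objects. Let $X=R\times_{[P,R]}[P,M]$. The
projection $X\to R$ is a fibration, and $X\to[P,M]$ is a weak equivalence by (M3).
Therefore
\[
w=(\rho,(a_0)_*):M\to X
\]
is a weak equivalence.

\emph{Inductive step.} Let $n\geq0$, and suppose that $a_0,\dots,a_n$ and
$b_0,\dots,b_{n-1}$ have been constructed. We construct $b_n$ and $a_{n+1}$
together. Equations \eqref{b} in degree $n$ prescribe a map
$b^\partial:\partial_n\to M$ over $\beta_n$. Equations \eqref{a} in degree $n+1$,
except the one for $m_1$, involve only maps already constructed. They prescribe a
map $\Lambda_{n+1}\to M$ over $\beta_{n+1}$. By the description of double faces,
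its restriction to $P\otimes\partial_n$ is $a_0\cdot b^\partial$. Since
$\Lambda_{n+1}\to L_{n+1}$ is a trivial cofibration, this map extends to a lift
$a':L_{n+1}\to M$ of $\beta_{n+1}$.

The map $a'm_1:P\otimes L_n\to M$ lifts $\beta_0\cdot\beta_n$ and extends
$a_0\cdot b^\partial$. So its adjoint and $\beta_n$ define a map $c:L_n\to X$
extending $wb^\partial$. In the model category of objects under $\partial_n$ and
over $R$, the object $L_n$ is cofibrant and $w$ is a weak equivalence between
fibrant objects. By (M1) there are, in this category, a map $b_n:L_n\to M$, a
cylinder $Z$ of $L_n$, and a homotopy $Z\to X$ from $wb_n$ to $c$. In particular
$b_n$ lifts $\beta_n$ and satisfies \eqref{b}.

By adjunction, the homotopy gives a map $P\otimes Z\to M$, under
$P\otimes\partial_n$ and over $R$, with ends $a_0\cdot b_n$ and $a'm_1$. The
functor $P\otimes-$ preserves cofibrations and trivial cofibrations. So by
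\eqref{face}, in the model category of objects under $\Lambda_{n+1}$ and over $R$,
the object $\partial_{n+1}$ is cofibrant and
$\Lambda_{n+1}\sqcup_{P\otimes\partial_n}P\otimes Z$ is a cylinder for it. In this
category, the map $\partial_{n+1}\to M$ prescribed by \eqref{a} is thus homotopic
to the restriction of $a'$. By (M2) it extends to a lift $a_{n+1}$ of
$\beta_{n+1}$. This completes the induction.
\end{proof}

\begin{lemma}\label{fact}
Every functor $F:\cA\to\cE$ with $\cE$ locally fibrant is a member of $\Cof\cap W$
followed by a naive fibration.
\end{lemma}

\begin{proof}
By (F2), it suffices to obtain a first factor in $W$. By (F1), we may assume that
$F$ is a local fibration, so that $\cA$ is locally fibrant.

Consider the triples $\tau=(a,y,\varphi)$, where $\varphi:Fa\to y$ is an
isomorphism of $\pi_0\cE$. Choose representatives of $\varphi$ and $\varphi^{-1}$
defined on $Q$. By \eqref{unit} they extend to a functor $\cK\to\cE$ sending $[f]$
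to $\varphi$ and $[g]$ to $\varphi^{-1}$. By Lemma~\ref{key}, its restriction to
$\cK(0,0)$ lifts to a morphism $\cK(0,0)\to\cA(a,a)$ sending $[g][f]$ to $1$. Let
$\cA'$ be the pushout of
\[
\cA\longleftarrow\coprod_\tau\cK(0,0)\longrightarrow\coprod_\tau\cK ,
\]
and let $F':\cA'\to\cE$ be the induced functor. The category $\cA'$ has one new
object $y_\tau$ for each $\tau$. The image $\varphi_\tau:a\to y_\tau$ of $[f]$ is
an isomorphism over $\varphi$, its inverse being the image of $[g]$. Together with
Lemma~\ref{push}, this shows that $\cA\to\cA'$ lies in $W$.

Let $x$ be an object of $\cA'$ and $\psi:F'x\to y$ an isomorphism. Choose an
isomorphism $\chi:a\to x$ with $a$ in $\cA$, and put
$\tau=(a,y,\psi\circ F'\chi)$. Then $\varphi_\tau\chi^{-1}$ lifts $\psi$. Finally,
factor $F'$ by (F1). This does not change $\pi_0$, so the second factor is a naive
fibration.
\end{proof}

\begin{lemma}\label{lift}
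A functor $i\in\Cof$ lies in $W$ if and only if it lifts against all naive
fibrations with locally fibrant target. In particular, these naive fibrations lie
in $\Fib$, and $\Cof\cap W$ is closed under coproducts and pushouts.
\end{lemma}

\begin{proof}
Write $i:\cC\to\cD$, and choose an anodyne functor $s:\cD\to\cD'$ with $\cD'$
locally fibrant. Suppose that $i$ has the lifting property. Factor $si=pi'$ by
Lemma~\ref{fact}. There is a functor $l$ with $li=i'$ and $pl=s$. By
two-out-of-six, $i\in W$.

Conversely, let $i\in W$, and consider a lifting problem against a naive fibration
$\cA\to\cB$ with $\cB$ locally fibrant. The functor $\cD\to\cB$ extends to $\cD'$.
Replacing $i$ by $si$, we may assume that $\cD$ is locally fibrant. By
Lemma~\ref{inv}, $\cE=\cD\times_\cB\cA\to\cD$ is a naive fibration. Factor
$\cC\to\cE$ as $\cC\to\cC'\to\cE$ by Lemma~\ref{fact}. The composite $\cC'\to\cD$
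is a naive fibration, and lies in $W$ by two-out-of-three. An essentially
surjective isofibration is surjective on objects, so $\cC'\to\cD$ lies in $\Surj$.
Hence it has a section under $\cC$, and $\cD\to\cC'\to\cE\to\cA$ is the required
lift.
\end{proof}

We turn to arbitrary targets. Given $F:\cA\to\cB$ and objects $a$ of $\cA$ and $b$
of $\cB$, let $\mu(F,a,b)$ be the morphism $\cA(a,a)\to\cB|_{Fa,b}(0,0)$. Suppose
that $F=pG$, where $G:\cA\to\cX$, and $p:\cX\to\cB$ is a local fibration. An
interval $\cJ$ over $\mu=\mu(F,a,b)$ \emph{lifts to $\cX$} if there are an object
$x$ over $b$ and a morphism $\cJ\to\cX|_{Ga,x}$ in $\bM(\mu)$. The object
$\cX|_{Ga,x}$ is fibrant in $\bM(\mu)$. So by (M1), for cofibrant $\cJ$, this
property depends only on the isomorphism class of $\cJ$ in $\Ho\bM(\mu)$.

\begin{lemma}\label{recog}
In this situation, suppose that $G\in W$ and that, for all $a$ and $b$, every
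cofibrant interval over $\mu(F,a,b)$ lifts to $\cX$. Then $p\in\Fib$.
\end{lemma}

\begin{proof}
The class $\Cof\cap W$ is closed under pushouts. So it suffices, given
$i:\cX\to\cD$ in $\Cof\cap W$ and $\pi:\cD\to\cB$ with $\pi i=p$, to find a
retraction of $i$ over $\cB$.

For each object $y$ of $\cD$ outside $\cX$, choose $a_y$ in $\cA$ with
$iGa_y\cong y$ in $\pi_0\cD$. Then $\cD|_{iGa_y,y}$ is an interval over
$\mu(F,a_y,\pi y)$. Let $\cJ_y\to\cD|_{iGa_y,y}$ be a cofibrant replacement. By
(F2), $\cA(a_y,a_y)\to\cJ_y$ lies in $\Cof\cap W$. Let $\cD'$ be the pushout of
\[
\cX\longleftarrow\coprod_y\cA(a_y,a_y)\longrightarrow\coprod_y\cJ_y .
\]
By Lemma~\ref{lift}, $\cX\to\cD'$ lies in $\Cof\cap W$. So the induced functor
$\cD'\to\cD$, which is bijective on objects, is a local weak equivalence.

Lifts of the $\cJ_y$ define a retraction $\cD'\to\cX$ over $\cB$. Let $r$ be its
object map. Consider the model category of objects of $\VCAT_{\Ob\cD}$ under
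$\cX_+$ and over $\pi^*\cB$. In it, $\cD'$ and $\cD$ are cofibrant and weakly
equivalent, while $r^*\cX$ is fibrant and receives a map from $\cD'$. By (M1) it
receives a map from $\cD$. This map gives the retraction.
\end{proof}

\begin{lemma}\label{exist}
The Dwyer--Kan structure exists if and only if every functor is a member of $W$
followed by a member of $\Fib$, and if and only if {\rm(S)} holds. It is then
canonical, and its fibrations with locally fibrant target are the naive ones.
\end{lemma}

\begin{proof}
Clearly $\Surj\subseteq\Fib\cap W$. If $p\in\Fib\cap W$, write $p=si$ by (F2).
Then $i\in\Cof\cap W$, so $p$ is a retract of $s$. Thus $\Fib\cap W=\Surj$. The
only axiom which remains is the factorization into $\Cof\cap W$ and $\Fib$. By
(F2), it follows from a factorization into $W$ and $\Fib$. This proves the first
equivalence.

Assume (S), and let $F:\cA\to\cB$ be a functor. To factor it, we may assume by
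(F1) that it is a local fibration. For all $a$ and $b$, choose a set of cofibrant
representatives $\cJ$ for the classes of intervals over $\mu(F,a,b)$. Attach all
of them to $\cA$ along the functors $\cA(a,a)\to\cJ$, obtaining
$\cA\to\cA'\to\cB$. The first functor lies in $W$ by Lemma~\ref{lift}. Factor the
second as $\cA'\to\cX\to\cB$ by (F1). The chosen intervals lift to $\cX$, hence so
do all cofibrant intervals. By Lemma~\ref{recog}, $\cX\to\cB$ lies in $\Fib$.

Assume now that the Dwyer--Kan structure exists. Regard $\mu$ as a functor
$M\to\cB$, and factor it as $M\to\cX\to\cB$, in $W$ and $\Fib$ respectively. Let
$x_0$ be the image of the object of $M$. For a cofibrant interval $\cJ$ over
$\mu$, the functor $M\to\cJ$ lies in $\Cof\cap W$. So there is a morphism
$\cJ\to\cX|_{x_0,x}$ in $\bM(\mu)$ for some $x$ over $1$. It is a weak
equivalence, since $\cJ\to\cX$ lies in $W$ by two-out-of-three. The objects $x$
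form a set, so (S) holds.

A naive fibration with locally fibrant target lies in $\Fib$ by Lemma~\ref{lift}.
Conversely, by Lemma~\ref{fact}, a member of $\Fib$ with locally fibrant target is
a retract of a naive fibration. Finally, the functor from $\cA$ to the terminal
category is a naive fibration exactly when $\cA$ is locally fibrant.
\end{proof}

The next proof adapts Joyal's argument that a model structure is determined by its
cofibrations and fibrant objects.

\begin{lemma}\label{canon}
If a canonical model structure exists, its class $W'$ of weak equivalences is $W$.
\end{lemma}

\begin{proof}
Its cofibrations are $\Cof$, and $\Surj\subseteq W\cap W'$. For cofibrant $\cA$,
choose a cylinder $\cA\sqcup\cA\to I\cA\to\cA$ by (F2). Both ends $\cA\to I\cA$
lie in $W$.

To prove $W\subseteq W'$, it suffices by (F2) to treat $i:\cA\to\cB$ in
$\Cof\cap W$ with $\cA$ cofibrant. We must show that, for every locally fibrant
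$\cZ$, restriction along $i$ is bijective on homotopy classes of functors to
$\cZ$. It is surjective by Lemma~\ref{lift}. For injectivity, put
$\cY=\cB\sqcup_\cA I\cA\sqcup_\cA\cB$. By Lemma~\ref{lift}, $I\cA\to\cY$ lies in
$W$, hence so does the projection $\cY\to\cB$. Factor the latter as
$\cY\to\cY'\to\cB$ by (F2). Then $\cY'$ is a cylinder of $\cB$, and $\cY\to\cY'$
lies in $\Cof\cap W$. Two functors $\cB\to\cZ$ with homotopic restrictions give a
functor $\cY\to\cZ$. It extends to $\cY'$ by Lemma~\ref{lift}, so they are
homotopic.

Now let $F\in W'$. Members of $\Surj$ and anodyne functors lie in both $W$ and
$W'$. We may therefore assume that the source and target of $F$ are cofibrant and
locally fibrant. Then $F$ has a homotopy inverse $G$. If one end of a homotopy
$I\cA\to\cA$ is the identity, then the homotopy lies in $W$, and so does its other
end. Thus $GF$ and $FG$ lie in $W$, and $F\in W$ by two-out-of-six.
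\end{proof}

\begin{lemma}\label{proper}
If $\V$ is right proper, the Dwyer--Kan structure exists, its fibrations are the
naive fibrations, and it is right proper.
\end{lemma}

\begin{proof}
Let $F:\cA\to\cB$ be a functor. Choose an anodyne $\cB\to\cB'$ with $\cB'$ locally
fibrant. By Lemma~\ref{fact}, factor $\cA\to\cB'$ as a member $\cA\to\cX'$ of $W$
followed by a naive fibration. Put $\cX=\cB\times_{\cB'}\cX'$. By
Lemma~\ref{lift}, $\cX\to\cB$ lies in $\Fib$. The functor $\cX\to\cX'$ is
bijective on objects, and is a local weak equivalence by right properness. Hence
$\cA\to\cX$ lies in $W$, and $\cX\to\cB$ is a naive fibration. By
Lemma~\ref{exist} the model structure exists. Factoring $\cA\to\cX$ by (F2), we
also see that every $F\in\Fib$ is a retract of a naive fibration.

Suppose conversely that $F$ is a naive fibration. Then we may use (F1) to choose
$\cX'$, because $\pi_0\cX'\to\pi_0\cB'$ is in that case identified with $\pi_0F$.
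With this choice $\cA\to\cX$ is bijective on objects. A lifting problem of
$\cC\to\cD$ in $\Cof\cap W$ against $F$ has a solution $\cD\to\cX$ with values in
$\cX$. Let $r$ be its object map. Among the objects of $\VCAT_{\Ob\cD}$ under
$\cC_+$ and over $(Fr)^*\cB$, the object $\cD$ is cofibrant and $r^*\cA\to r^*\cX$
is a weak equivalence between fibrant objects. By (M1) there is a solution with
values in $\cA$. So $F\in\Fib$.

Finally, let $G:\cD\to\cB$ lie in $W$ and let $F:\cA\to\cB$ be a fibration. The
projection $\cD\times_\cB\cA\to\cA$ is a local weak equivalence by right
properness. For $a$ in $\cA$, choose an isomorphism $Fa\cong Gd$ and lift it to
$a\cong a'$. Then $a'$ is the image of $(d,a')$, so the projection lies in $W$.
\end{proof}

\begin{lemma}\label{acc}
If $\V$ is accessible, then {\rm(S)} holds. If $\V$ is combinatorial, so is the
resulting model structure.
\end{lemma}

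\begin{proof}
We start with the functors $\theta_\cG$ introduced in \cite[\S4]{Mu}. Let $\Phi$
be an accessible fibrant replacement functor. The set $\pi_0X$ is the coequalizer
of $\V(\mathrm{Cyl}\,Q,\Phi X)\rightrightarrows\V(Q,\Phi X)$. So there is a
regular cardinal $\kappa$ such that $\pi_0$ preserves $\kappa$-filtered colimits
and $\VCAT_{\{0,1\}}$ is locally $\kappa$-presentable. Let $\Gamma$ be a set of
representatives of the $\kappa$-presentable objects $\cG$ of $\VCAT_{\{0,1\}}$
such that $0\cong1$ in $\pi_0\cG$. If $0\cong1$ in $\pi_0\cJ$, write $\cJ$ as a
$\kappa$-filtered colimit of $\kappa$-presentable objects. The isomorphism exists
at some stage, so $\cJ$ receives a morphism from a member of $\Gamma$.

For $\cG\in\Gamma$, choose a cofibrant replacement $N\to\cG(0,0)$ in monoids.
Factor $N\sqcup\one\to\cG$ in $\VCAT_{\{0,1\}}$ as a cofibration followed by a
trivial fibration $\widetilde\cG\to\cG$. Then $\theta_\cG:N\to\widetilde\cG$ lies
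in $\Cof\cap W$.

Let $\mu:M\to\cB(0,0)$ be a fibration and $\cJ$ an interval over $\mu$. We may
assume that $\cJ$ is fibrant in $\bM(\mu)$. Choose a morphism
$\widetilde\cG\to\cJ$ with $\cG\in\Gamma$, and use it to regard $\widetilde\cG$ as
an object over $\cB$. Among monoids over $\cB(0,0)$, the map $M\to\cJ(0,0)$ is a
weak equivalence between fibrant objects. So $N\to\cJ(0,0)$ is homotopic over
$\cB(0,0)$ to a composite $N\to M\to\cJ(0,0)$. The functor $-\sqcup\one$ from
monoids to $\VCAT_{\{0,1\}}$ is left Quillen. By (M2), this composite therefore
extends to a morphism $\widetilde\cG\to\cJ$ over $\cB$. We obtain a morphism
\[
M\sqcup_N\widetilde\cG\longrightarrow\cJ
\]
in $\bM(\mu)$. By Lemma~\ref{lift} its source is a cofibrant interval, so it is a
weak equivalence by two-out-of-three for $W$. The source is determined by
$\cG\in\Gamma$ and the maps $N\to M$ and $\widetilde\cG\to\cB$. These data form a
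set, which proves (S).

Let $p:\cX\to\cB$ be any local fibration with the right lifting property against
the $\theta_\cG$. The intervals $\cX(x,x)\sqcup_N\widetilde\cG$ over $\mu(p,x,b)$
lift to $\cX$, hence so do all cofibrant intervals. By Lemma~\ref{recog} with
$G=\mathrm{id}$, we have $p\in\Fib$. Now let $\V$ be combinatorial. It follows
that $\Fib$ is defined by the right lifting property against a set: the
$\theta_\cG$ and the functors $\mathbf 2_K\to\mathbf 2_L$ given by generating
trivial cofibrations. Likewise $\Surj$ is defined by $\emptyset\to\one$ and the
functors $\mathbf 2_K\to\mathbf 2_L$ given by generating cofibrations. Finally,
$\VCAT$ is locally presentable when $\V$ is \cite{KL}.
\end{proof}

Part (a) of Theorem~\ref{main} follows from Lemmas~\ref{exist} and~\ref{canon},
part (b) from Lemma~\ref{proper}, and part (c) from Lemma~\ref{acc}. For the
converse, suppose that $\V$ is accessible and that the Dwyer--Kan structure
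exists. A morphism of $\VCAT_S$ which lifts against the local fibrations of
$\VCAT_S$ lifts against all local fibrations, as in (F1), and hence against
$\Fib$. It therefore lies in $W$, and $\V$ is admissible by (A). This proves the
theorem. Corollary~\ref{muro} follows from (a) and (c), since its hypotheses imply
admissibility \cite[\S3]{Mu}.

For Corollary~\ref{dg}, let $\V$ be the category of complexes of $k$-modules, with
chain homotopy equivalences as weak equivalences and degreewise split surjections
as fibrations. This model category is monoidal \cite[Example 3.4]{CH} and
accessible \cite[\S4]{HKRS}. All its objects are fibrant, so it is right proper,
and $\pi_0=\mathrm H^0$. We check (A) by Quillen's path object argument. Let
$i:\cA\to\cB$ in $\VCAT_S$ lift against local fibrations. As $\cA$ is locally
fibrant, $i$ has a retraction $r$. Let $\Omega$ be the dg algebra of normalized
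cochains on $\Delta^1$. Evaluation at the two vertices is a local fibration from
$\cB\otimes\Omega$ to the product $\cB\times\cB$ of $\VCAT_S$. So
$(ir,\mathrm{id})$ lifts to a functor $\cB\to\cB\otimes\Omega$ extending
$i\otimes1$. On each morphism complex, this is a chain homotopy between $ir$ and
the identity. Hence $i$ is a local weak equivalence, and Theorem~\ref{main}(b)
applies.

The same check applies to the projective model structure on complexes, and gives
the model structure of \cite{Tab}. Its version with a specified zero object is the
induced structure on dg categories under the zero algebra.

\begin{thebibliography}{99}

\bibitem{BM} C.~Berger, I.~Moerdijk, On the homotopy theory of enriched
categories, Q. J. Math. 64 (2013), 805--846.

\bibitem{Ber} J.~Bergner, A model category structure on the category of simplicial
categories, Trans. Amer. Math. Soc. 359 (2007), 2043--2058.

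\bibitem{BCSW} R.~Betti, A.~Carboni, R.~Street, R.~Walters, Variation through
enrichment, J. Pure Appl. Algebra 29 (1983), 109--127.

\bibitem{CH} J.~D.~Christensen, M.~Hovey, Quillen model structures for relative
homological algebra, Math. Proc. Cambridge Philos. Soc. 133 (2002), 261--293.

\bibitem{Dri} V.~Drinfeld, DG quotients of DG categories, J. Algebra 272 (2004),
643--691.

\bibitem{FL} R.~Fritsch, D.~M.~Latch, Homotopy inverses for nerve, Math. Z. 177
(1981), 147--179.

\bibitem{GKR} R.~Garner, M.~K\k{e}dziorek, E.~Riehl, Lifting accessible model
structures, J. Topol. 13 (2020), 59--76.

\bibitem{GMSV} L.~Guetta, L.~Moser, M.~Sarazola, P.~Verdugo, Fibrantly-transferred
model structures, arXiv:2301.07801.

\bibitem{HKRS} K.~Hess, M.~K\k{e}dziorek, E.~Riehl, B.~Shipley, A necessary and
sufficient condition for induced model structures, J. Topol. 10 (2017), 324--369.

\bibitem{Hir} P.~Hirschhorn, Model Categories and Their Localizations, Math.
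Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem{Hov} M.~Hovey, Model Categories, Math. Surveys Monogr. 63, Amer. Math.
Soc., 1999.

\bibitem{KL} G.~M.~Kelly, S.~Lack, $\V$-Cat is locally presentable or locally
bounded if $\V$ is so, Theory Appl. Categ. 8 (2001), 555--575.

\bibitem{Law} T.~Lawson, Localization of enriched categories and cubical sets,
arXiv:1602.05313.

\bibitem{Lur} J.~Lurie, Higher Topos Theory, Ann. of Math. Stud. 170, Princeton
Univ. Press, 2009.

\bibitem{Mu} F.~Muro, Dwyer--Kan homotopy theory of enriched categories, J. Topol.
8 (2015), 377--413.

\bibitem{Sta} A.~E.~Stanculescu, Constructing model categories with prescribed
fibrant objects, Theory Appl. Categ. 29 (2014), 635--653.

\bibitem{Str} K.~Strong, Change of enrichment for monoidal model categories,
arXiv:2607.09612.

\bibitem{Tab} G.~Tabuada, Une structure de cat\'egorie de mod\`eles de Quillen sur
la cat\'egorie des dg-cat\'egories, C. R. Math. Acad. Sci. Paris 340 (2005),
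15--19.

\end{thebibliography}

\end{document}
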